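\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\rH}{\check{\widetilde{H}}{}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Coarse Alexander duality for pairs via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pair of uniformly acyclic complexes coarsely embedded in a coarse $PD(n)$ space, Hruska--Stark--Tran showed that the \v{C}ech homology sequence of the complements is exact and is dual to the compactly supported cohomology sequence of the pair. Their proof rests on the coarse Alexander duality theorem of Kapovich--Kleiner and on a stability theorem of Dydak. In this paper we give a short proof from the definitions that uses neither result. The main step is to contract the transposed mapping cone of the duality map, one simplex at a time.
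\end{abstract}

\maketitle

\section{Introduction}

Coarse Alexander duality, developed by Kapovich--Kleiner \cite{KK05} following work of \cite{FS96,BW97}, computes the homology that survives arbitrarily far from the image of a coarse embedding. Suppose $f\colon Z\to X$ is a coarse embedding of a uniformly acyclic simplicial complex into a coarse $PD(n)$ space, such as the universal cover of a closed aspherical PL $n$--manifold. Let $Y^R$ be the closure of the complement of the $R$--neighborhood of $f(Z)$. The reduced \emph{\v{C}ech homology of the $f(Z)$--end}, or \emph{deep homology}, is
\[
   \rH^D_j(fZ^c)=\varprojlim_R \widetilde{H}_j(Y^R).
\]
Kapovich--Kleiner identify this group with $H_c^{n-j-1}(Z)$; see \cite[Thm.~7.7]{KK05}.

In order to compare the complements of different subcomplexes, Hruska--Stark--Tran \cite{HST25} introduced a relative theory. Call $(Z_0,Z_1)$ a \emph{coarse simplicial pair} if $Z_1$ is a subcomplex of $Z_0$ that, with its own path metric, is coarsely embedded in $Z_0$. A coarse embedding $f\colon Z_0\to X$ then gives two families of complements $Y_0^R\subseteq Y_1^R$, and one sets
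\[
   \check{H}^D_j(fZ_1^c,fZ_0^c)=\varprojlim_R H_j(Y_1^R,Y_0^R).
\]
Inverse limits can destroy exactness, so it is not evident that these groups fit into a long exact sequence. The purpose of this article is to give a simpler proof of the following theorem, which combines Theorems 1.1 and~1.2 of \cite{HST25}.

\begin{thm}[Exactness and duality for pairs]
\label{thm:Main}
Suppose $X$ is a coarse $PD(n)$ space, $(Z_0,Z_1)$ is a coarse simplicial pair, and $f\colon Z_0\to X$ is a coarse embedding. If $Z_0$ and $Z_1$ are locally finite, finite dimensional, and uniformly acyclic, then the diagram
\[
\xymatrix@C-8pt{
   \cdots \ar[r] &
   \check{H}_{n-k}^D(fZ_1^c,fZ_0^{c}) \ar[r]^-{\p} \ar[d]^{A} &
   \rH^D_{n-k-1}(fZ_0^{c}) \ar[r] \ar[d]^{A} &
   \rH^D_{n-k-1}(fZ_1^{c}) \ar[r] \ar[d]^{A} &
   \cdots \\
   \cdots \ar[r]^-{\delta} &
   H_c^k(Z_0,Z_1) \ar[r] &
   H_c^k(Z_0) \ar[r] &
   H_c^k(Z_1) \ar[r]^-{\delta} &
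   \cdots
}
\]
commutes, its rows are exact, and the coarse Alexander duality maps $A$ are isomorphisms. Moreover, all of the inverse sequences defining the top row are stable.
\end{thm}

The maps $A$ are the ones defined in \cite{HST25}, so the applications given there to Jordan cycles and Kleinian groups need no change. Bounded geometry, which is assumed there, implies local finiteness and finite dimension, and we use nothing more of it. The terminology is explained in Sections \ref{sec:Stability} and~\ref{sec:CoarseGeometry}.

\subsection{Comparison with earlier proofs}

The proof in \cite{HST25} starts from the absolute theorem of Kapovich--Kleiner, which has two stages. First, Poincar\'e duality is localized to an approximate isomorphism between $H_{n-k}(X,Y^R)$ and the compactly supported cohomology of the neighborhoods of $f(Z)$. Second, these neighborhoods are compared with $Z$, by building a chain map back to $Z$ and controlled homotopies for both composites. To reach pairs, Hruska--Stark--Tran invoke Dydak's five lemma for stability \cite{Dyd81}, then the exactness of limits of stable systems, and then the ordinary five lemma. Banerjee--Okun \cite{BO25} give a streamlined duality theory for arbitrary subsets of $X$. Their theorem concerns different groups, defined by Roe's coarse chains rather than by the inverse limits above.

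We work instead with one complex, the mapping cone $T$ of the cochain map
\[
   a\colon C_{n-\circ}(X)\longrightarrow C_c^\circ(Z)
\]
that induces $A$. It has one generator for each simplex of $X$ or $Z$. After its differential is transposed, every cycle near a point of $f(Z)$ bounds near that point. A single induction then gives a contraction, which does not depend on $R$. Transposing back shows that the quotients $T/C_{n-\circ}(Y^R)$ have cohomology that dies under the bonding maps. This vanishing gives duality and stability together, and it passes to pairs by a two-step diagram chase. Exactness of the \v{C}ech sequence comes last, as a consequence of duality. In particular, neither the cohomology of the neighborhoods nor any theorem on pro-groups is needed, and the absolute theorem is reproved along the way.

The tools are familiar. Testing a map by contracting its cone is classical \cite[\S 4.2]{Spa66} and is routine in controlled algebra \cite{RY95}. Inductive filling of small cycles, bounded maps of complexes over a metric space, and uniform acyclicity of compactly supported cochains all appear in \cite{KK05}; see also \cite{Mar18}. Diagram~\eqref{eqn:Pairs} comes from \cite[\S 6]{HST25}. The contribution of this paper is to apply the filling argument directly to the cone of $a$.

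\subsection{Organization of the paper}

Section~\ref{sec:Stability} contains two elementary lemmas on inverse sequences, and Section~\ref{sec:CoarseGeometry} sets up the coarse geometry. The cone is contracted in Section~\ref{sec:Duality}. Theorem~\ref{thm:Main} is deduced in Section~\ref{sec:Pairs}.

\section{Stability of inverse sequences}
\label{sec:Stability}

In this section, we reduce stability to a vanishing statement. Groups are abelian, and inverse sequences are indexed by all sufficiently large integers. A family of maps is \emph{compatible} if it commutes with the bonding maps.

\begin{defn}
An inverse sequence $(G_R)$ with bonding maps $p^S_R\colon G_S\to G_R$ is \emph{pro-zero} if for each $R$ there is $S\ge R$ with $p_R^S=0$. Compatible maps $\alpha_R\colon G_R\to G$ to a group $G$ form a \emph{pro-isomorphism} if there are compatible maps $\beta_R\colon G\to G_R$ such that, for each $R$,
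\[
   \alpha_R\beta_R=1 \qquad\text{and}\qquad \beta_R\alpha_S=p^S_R \quad\text{for all large $S$.}
\]
In this case $(G_R)$ is called \emph{stable}. The two identities show that $g\mapsto(\beta_R g)$ is inverse to the induced map $\varprojlim G_R\to G$.
\end{defn}

The \emph{mapping cone} of a cochain map $a\colon C\to B$ is the complex
\[
   \Cone(a)^k=C^k\oplus B^{k-1},\qquad d(x,\phi)=(dx,\ ax-d\phi).
\]

\begin{lem}[Cone criterion]
\label{lem:Cone}
Let $a_R\colon C_R\to B$ be compatible cochain maps from an inverse sequence of complexes to a fixed complex. If the cones $\Cone(a_R)$ have pro-zero cohomology in every degree, then the induced maps $\alpha_R\colon H^k(C_R)\to H^k(B)$ form a pro-isomorphism for every $k$.
\end{lem}

\begin{proof}
The exact sequences
\[
   H^k\bigl(\Cone(a_R)\bigr)\longrightarrow H^k(C_R)\xrightarrow{\ \alpha_R\ }H^k(B)\longrightarrow H^{k+1}\bigl(\Cone(a_R)\bigr)
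\]
are compatible. The last arrow factors through the bonding map from each level $S\ge R$, so it is zero. Thus every $\alpha_R$ is onto. Since the first term is pro-zero, $p^S_R$ kills $\ker\alpha_S$ for some $S$. Hence $p^S_R=\beta_R\alpha_S$ for a map $\beta_R\colon H^k(B)\to H^k(C_R)$, and this equation persists for all larger $S$. For $R\le R'$ and $S$ large, we have
\[
   \alpha_R\beta_R\alpha_S=\alpha_S \qquad\text{and}\qquad p^{R'}_R\beta_{R'}\alpha_S=\beta_R\alpha_S.
\]
Cancelling the surjection $\alpha_S$ completes the proof.
\end{proof}

\begin{lem}
\label{lem:ProZero}
Let $F_R\to G_R\to H_R$ be compatible exact sequences. If $(F_R)$ and $(H_R)$ are pro-zero, then so is $(G_R)$.
\end{lem}

\begin{proof}
Given $R$, choose $U\ge S\ge R$ so that $F_S\to F_R$ and $H_U\to H_S$ vanish. The image in $G_S$ of an element of $G_U$ maps to zero in $H_S$. It therefore comes from $F_S$, and so it dies in $G_R$.
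\end{proof}

\section{Coarse geometry}
\label{sec:CoarseGeometry}

In this section, we fix terminology and show that small coboundaries in a coarse $PD(n)$ space have small primitives.

The simplicial complexes $X$, $Z$, $Z_0$, and $Z_1$ are always connected, locally finite, and finite dimensional. We measure distance between vertices by edge paths; in finite dimensions this is quasi-isometric to the usual piecewise Euclidean metric. Chains and cochains are simplicial with integer coefficients, and \emph{all cochains have finite support}. Reduced homology is that of the augmented chain complex, so $\widetilde H_{-1}(\varnothing)=\Z$.

\begin{defn}
A complex is \emph{uniformly acyclic} if for each $r$ there is $r'$ such that, for every vertex $v$, each reduced cycle supported in the $r$--ball about $v$ bounds in the $r'$--ball about $v$. In particular, such a complex is acyclic.

A \emph{coarse embedding} $f\colon Z\to X$ is a map satisfying
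\[
   \rho_-\bigl(\dist(v,w)\bigr)\le \dist(fv,fw)\le\rho_+\bigl(\dist(v,w)\bigr)
\]
for some nondecreasing unbounded functions $\rho_-$ and $\rho_+$, its \emph{lower} and \emph{upper controls}.
\end{defn}

Moving $f$ a bounded distance does not affect deep homology, so we assume that $f$ sends vertices to vertices.

\begin{defn}[Bounded maps]
A \emph{group over $X$} is a free abelian group with a basis in which each element has been assigned a vertex of $X$, its \emph{position}, and each vertex is used only finitely often. An element of the group \emph{lies within $r$} of a vertex or set of vertices if the positions of all basis elements occurring in it do. A homomorphism $u$ between groups over $X$ is \emph{bounded} if there is a constant $D$ such that $u(e)$ lies within $D$ of the position of $e$ for every basis element $e$.
\end{defn}

Sums and composites of bounded maps are bounded. As balls in $X$ are finite, the matrix of a bounded map $u$ has finitely many nonzero entries in each row and column. Its transpose therefore defines a bounded map $u^t$ in the opposite direction, and $(uu')^t=u'^{\,t}u^t$.

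Orient each simplex of $X$ and position it at one of its vertices. Then $C_j(X)$ and $C_c^j(X)$ are the same group over $X$, the map $\p$ is bounded, and $\delta=\p^t$. Given a coarse embedding $f\colon Z\to X$, position each simplex of $Z$ at the image of one of its vertices. By the lower control, $C_j(Z)=C_c^j(Z)$ is a group over $X$. By the upper control, $\p$ and $\delta=\p^t$ are again bounded. A chain map $f_\#\colon C_\circ(Z)\to C_\circ(X)$ \emph{approximates} $f$ if it is bounded and preserves the augmentation.

\begin{defn}
A \emph{coarse $PD(n)$ space} is a uniformly acyclic complex $X$ together with bounded cochain maps
\[
   \bar P\colon C_{n-\circ}(X)\to C_c^\circ(X) \qquad\text{and}\qquad P\colon C_c^\circ(X)\to C_{n-\circ}(X)
\]
that are homotopy inverse to each other.
\end{defn}

The definition in \cite{KK05,HST25} also asks for bounded geometry and for control on the two homotopies, so every space considered there is included. From now on, $X$ is a coarse $PD(n)$ space.

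\begin{lem}
\label{lem:Carriers}
Each coarse embedding $f\colon Z\to X$ has an approximating chain map. There is also a bounded map $\Phi\colon C_\circ(X)\to C_{\circ+1}(X)$ with $1-P\bar P=\p\Phi+\Phi\p$.
\end{lem}

\begin{proof}
Put $f_\#v=fv$ on vertices. Since $P\bar P$ induces the identity on $H_0(X)$, the chain $x-P\bar Px$ is a reduced cycle for each vertex $x$ of $X$; let $\Phi x$ be a chain that it bounds. Inductively, on simplices of positive dimension, choose $f_\#\tau$ and $\Phi\sigma$ with
\[
   \p f_\#\tau=f_\#\p\tau \qquad\text{and}\qquad \p\Phi\sigma=\sigma-P\bar P\sigma-\Phi\p\sigma.
\]
In each dimension, the chains to be filled are reduced cycles lying uniformly close to the position of the simplex. By uniform acyclicity, the fillings can be chosen uniformly close as well. There are only finitely many dimensions, so both maps are bounded.
\end{proof}

\begin{lem}[Filling coboundaries]
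\label{lem:Cochains}
The map $\bar P^t$ induces isomorphisms $H_k(X)\to H_c^{n-k}(X)$. For each $r$ there is $r'$ such that every coboundary lying within $r$ of a vertex $x$ is the coboundary of a cochain lying within $r'$ of $x$.
\end{lem}

\begin{proof}
Transposition gives $\delta\bar P^t=\bar P^t\p$ and $\p P^t=P^t\delta$, together with
\[
   1=\bar P^tP^t+\delta\Phi^t+\Phi^t\delta .
\]
Thus $\bar P^t$ maps $H_k(X)$ onto $H_c^{n-k}(X)$. These groups are isomorphic via $\bar P$, and they are $\Z$ or $0$, so this surjection is an isomorphism.

If $\eta$ is a coboundary within $r$ of $x$, then $P^t\eta$ is a boundary. By uniform acyclicity, $P^t\eta=\p c$ for a chain $c$ whose distance from $x$ is bounded in terms of $r$. The displayed identity gives $\eta=\delta(\bar P^tc+\Phi^t\eta)$.
\end{proof}

\section{Coarse Alexander duality}
\label{sec:Duality}

In this section, $Z$ is uniformly acyclic, $f\colon Z\to X$ is a coarse embedding, and $f_\#$ is any approximating chain map. We study the bounded cochain map
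\[
   a=f_\#^t\,\bar P\colon C_{n-\circ}(X)\longrightarrow C_c^\circ(Z)
\]
and its cone $T$. The group $T^k=C_{n-k}(X)\oplus C_c^{k-1}(Z)$ is a group over $X$, and it vanishes for all but finitely many $k$. The differential of $T$ and its transpose are the bounded maps
\[
   d(x,\phi)=(\p x,\ ax-\delta\phi) \qquad\text{and}\qquad d^t(\xi,z)=(\delta\xi+a^tz,\ -\p z).
\]
In the second formula we regard $T^k$ as $C_c^{n-k}(X)\oplus C_{k-1}(Z)$. Note that $d^t$ lowers $k$ by one.

\begin{lem}[Filling in the cone]
\label{lem:Fill}
For each $r$ there is $r'$ with the following property. If $v$ is a vertex of $Z$ and $y\in T^k$ is a $d^t$--cycle lying within $r$ of $fv$, then $y=d^ty'$ for some $y'\in T^{k+1}$ lying within $r'$ of $fv$.
\end{lem}

\begin{proof}
Say that an element is \emph{near} if it lies within a distance of $fv$ that is bounded in terms of $r$, independently of $v$ and $y$. Write $y=(\xi,z)$, so that $\p z=0$ and $a^tz=-\delta\xi$. Since $Z$ and $X$ are acyclic, Lemma~\ref{lem:Cochains} shows that $a^t=\bar P^tf_\#$ induces isomorphisms $H_j(Z)\to H_c^{n-j}(X)$ for all $j$.

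We claim that there is a near chain $w\in C_k(Z)$ such that $\p w=-z$ and $\xi-a^tw$ is a coboundary. If $k=0$, then $z=0$ and $\xi$ is a cocycle. As $v$ generates $H_0(Z)$, a suitable multiple of $v$ serves as $w$. Suppose $k\ne0$. The cycle $z$ is a boundary, because $a^tz$ is a coboundary. By the lower control, $z$ is supported in a ball of $Z$ about $v$ whose radius depends only on $r$. Uniform acyclicity of $Z$ and the upper control give a near chain $w$ with $\p w=-z$. Then $\xi-a^tw$ is a cocycle, and it is a coboundary since $H_c^{n-k}(X)=0$. This proves the claim.

By Lemma~\ref{lem:Cochains}, we have $\xi-a^tw=\delta\zeta$ with $\zeta$ near. Hence $y=d^t(\zeta,w)$.
\end{proof}

Let $K$ be the image of the vertex set of $Z$, let $N_R(K)$ be its $R$--fold iterated closed star, and put $Y^R=\overline{X-N_R(K)}$. A simplex of $Y^R$ has all of its vertices at distance at least $R$ from $K$. Any other simplex of $X$ has all of its vertices at distance at most $R$ from $K$.

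The map $a$ is bounded and every simplex of $Z$ is positioned in $K$. So for all large $R$, which are the only ones we consider, $a$ vanishes on $C_{n-\circ}(Y^R)$ and induces compatible maps
\[
   a_R\colon C_{n-\circ}(X,Y^R)\longrightarrow C_c^\circ(Z).
\]
Since $X$ is acyclic, $\p\colon H_{n-k}(X,Y^R)\to\widetilde H_{n-k-1}(Y^R)$ is an isomorphism. The \emph{coarse Alexander duality map} $A\colon \rH^D_{n-k-1}(fZ^c)\to H_c^k(Z)$ is the limit of the maps $(a_R)_*\,\p^{-1}$. Write
\[
   T_R=\Cone(a_R)=T\big/\bigl(C_{n-\circ}(Y^R)\oplus0\bigr).
\]

\begin{prop}
\label{prop:Null}
For each $R$ there is $S\ge R$ such that the projection $T_S\to T_R$ is null-homotopic. In particular, the complexes $T_R$ have pro-zero cohomology.
\end{prop}

\begin{proof}
We first construct maps $h\colon T^k\to T^{k+1}$ such that
\begin{enumerate}
\item $d^th+hd^t=1$, and
\item for each $r$, the map $h$ is bounded on the span of the basis elements within $r$ of $K$.
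\end{enumerate}
We use induction on $k$, starting below the lowest nonzero degree. Let $e$ be a basis element of $T^k$, and put $y=e-hd^te$. Applying (1) to $d^te$ gives $d^ty=0$. So $y$ is a $d^t$--boundary by Lemma~\ref{lem:Fill}. Among the solutions of
\[
   d^t(he)=e-hd^te,
\]
let $he$ be one lying in the smallest possible ball about the position of $e$. Then (1) holds in degree $k$. If $e$ lies within $r$ of a point $fv$ of $K$, then (2) in degree $k-1$ puts $y$ within a distance of $fv$ depending only on $r$ and $k$. Lemma~\ref{lem:Fill} now bounds the radius of that smallest ball in terms of $r$ and $k$. As only finitely many degrees occur, this proves (2).

Identify the group $T_R$ with the subgroup of $T$ spanned by the simplices of $Z$ and the simplices of $X$ not in $Y^R$, and let $d_R$ be its quotient differential. The transpose of the projection $T\to T_R$ is the inclusion $T_R\to T$. Since the projection is a cochain map, $d^t$ preserves $T_R$ and restricts to $d_R^t$ on it.

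All of $T_R$ lies within $R$ of $K$. By (2), the restriction $h_R$ of $h$ to $T_R$ is bounded, say with constant $D$, so it takes values in $T_S$ for $S>R+D$. By (1), the inclusion $T_R\to T_S$ equals $d_S^th_R+h_Rd_R^t$. All of these maps are bounded, so we may transpose. We find that the projection $T_S\to T_R$ equals $h_R^td_S+d_Rh_R^t$.
\end{proof}

Together with Lemma~\ref{lem:Cone}, the proposition shows that $A$ is an isomorphism, which is the theorem of Kapovich--Kleiner.

\section{Coarse Alexander duality for pairs}
\label{sec:Pairs}

In this section, we adopt the hypotheses of Theorem~\ref{thm:Main}. Choose a chain map $f_\#$ approximating $f\colon Z_0\to X$. The restriction of $f$ to $Z_1$ is a coarse embedding, approximated by the restriction of $f_\#$. Thus Section~\ref{sec:Duality} applies to each $Z_i$, giving complements $Y_0^R\subseteq Y_1^R$ and maps $a^i$ and $a^i_R$.

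The map $a^1$ is $a^0$ followed by restriction of cochains to $Z_1$. Hence, for large $R$, the map $a^0$ sends $C_{n-\circ}(Y_1^R)$ into the kernel $C_c^\circ(Z_0,Z_1)$ of this restriction. We obtain compatible commutative diagrams with exact rows:
\begin{equation}
\label{eqn:Pairs}
\begin{gathered}
\xymatrix@C-10pt{
   0 \ar[r] &
   C_{n-\circ}(Y_1^R,Y_0^R) \ar[r] \ar[d]^{a_R^{01}} &
   C_{n-\circ}(X,Y_0^R) \ar[r] \ar[d]^{a_R^0} &
   C_{n-\circ}(X,Y_1^R) \ar[r] \ar[d]^{a_R^1} & 0 \\
   0 \ar[r] &
   C_c^\circ(Z_0,Z_1) \ar[r] &
   C_c^\circ(Z_0) \ar[r] &
   C_c^\circ(Z_1) \ar[r] & 0.
}
\end{gathered}
\end{equation}
The \emph{coarse Alexander duality map of the pair} is the limit of the maps induced on homology by the left column.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The cones of the three columns of \eqref{eqn:Pairs} form a short exact sequence. So we have compatible exact sequences
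\[
   H^{k-1}\bigl(\Cone(a_R^1)\bigr)\longrightarrow H^k\bigl(\Cone(a_R^{01})\bigr)\longrightarrow H^k\bigl(\Cone(a_R^0)\bigr).
\]
The outer terms are pro-zero by Proposition~\ref{prop:Null}, and hence so is the middle term by Lemma~\ref{lem:ProZero}. By Lemma~\ref{lem:Cone}, each column of \eqref{eqn:Pairs} induces a pro-isomorphism in every degree. Thus the inverse sequences are stable and all of the maps $A$ are isomorphisms.

Diagram~\eqref{eqn:Pairs} maps the long exact sequence of the triple $(X,Y_1^R,Y_0^R)$ to that of the pair $(Z_0,Z_1)$. The isomorphisms $H_j(X,Y_i^R)\to\widetilde H_{j-1}(Y_i^R)$, given by $[c]\mapsto[\p c]$, turn the first of these into the reduced homology sequence of $(Y_1^R,Y_0^R)$. Taking the limit over $R$ therefore yields the diagram of Theorem~\ref{thm:Main} and shows that it commutes. Its bottom row is exact and its vertical maps are isomorphisms, so its top row is exact.
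\end{proof}

\begin{rem}[Coefficients]
Theorem~\ref{thm:Main} holds with coefficients in any abelian group $G$. Indeed, tensoring with $G$ preserves the null-homotopies of Proposition~\ref{prop:Null}, the acyclicity of $X$, and the exactness of the rows of \eqref{eqn:Pairs}, which split in each degree. The proof above then applies unchanged.
\end{rem}

\end{document}
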